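\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lw}{L_{\omega_1\omega}}
\newcommand{\tq}{t_{qf}}
\newcommand{\pcl}{\operatorname{pcl}}
\newcommand{\raj}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title{Morley's theorem at $\aleph_1$ for universal classes, in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be a universal class axiomatised by a sentence of $\Lw$.
We prove in ZFC that if $\K$ has an uncountable model and fewer than $2^{\aleph_1}$ models of power $\aleph_1$, then it has arbitrarily large models.
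If $\K$ is categorical in $\aleph_1$, then it is categorical in every uncountable cardinal, and its large models are essentially vector spaces or trivial.
It follows that $\aleph_1$-categoricity is absolute for universal sentences.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A class of structures is \emph{universal} if it is closed under isomorphisms, substructures and unions of chains.
J. Kirby suggested that a universal class which is categorical in one cardinal above its L\"owenheim--Skolem number $\lambda$ should be categorical in all of them, and that its models should be vector spaces or trivial.
T. Hyttinen and K. Kangas \cite{hk} confirmed this, apart from some small models, under two further assumptions: the categoricity cardinal is regular and above $\lambda^+$, and the class has arbitrarily large models.

In Morley's theorem, large models come for free from compactness.
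Without compactness, their existence is usually secured by starting above a Hanf number.
This is so in the transfer theorems for universal and multiuniversal classes \cite{va,abv}, and in the eventual categoricity theorem recently announced for all abstract elementary classes \cite{oa}.
These results say nothing about the following question.

\vspace{0.2cm}

\noindent
{\it Suppose a universal class in a countable language is categorical in $\aleph_1$.
Must it have arbitrarily large models, and be categorical in every uncountable cardinal?}

\vspace{0.2cm}

\noindent
Some hypothesis is needed, as a variant of the familiar class of well-orders shows.

\begin{example}\label{ex}
Give $\omega_1$ unary functions $f_n$ and unary predicates $P_n$, $n<\omega$, so that $\{f_n(\alpha) \mid n<\omega\}=\alpha+1$ and the sets $\{n \mid \alpha\in P_n\}$ are pairwise distinct.
Let $\K$ consist of the structures that embed into this one.
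Embeddings are unique and their images are initial segments.
So $\K$ is a universal class with amalgamation and joint embedding, it is categorical in $\aleph_1$, and it has no model of power $\aleph_2$.
\end{example}

The model in the example realises uncountably many quantifier free types.
By a theorem of Keisler, this cannot happen in an $\aleph_1$-categorical class axiomatised in $\Lw$.
For such classes, the known positive answers use cardinal arithmetic.
S. Shelah \cite{sh87} obtained large models from few models in every $\aleph_n$, $n\ge1$, assuming $2^{\aleph_n}<2^{\aleph_{n+1}}$ for all $n$.
The closest earlier result is due to M. Mazari-Armida and S. Vasey \cite{mv}.
Assuming $2^{\aleph_0}<2^{\aleph_1}$, they answered the question positively for universal sentences of $\Lw$.
Under the same assumption, they showed that a universal sentence that is categorical in $\aleph_0$ and has at least one but fewer than $2^{\aleph_1}$ models of power $\aleph_1$ has arbitrarily large models.

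In neighbouring settings the cardinal arithmetic cannot be dropped.
Shelah found an abstract elementary class with no model above the continuum that is $\aleph_1$-categorical under Martin's axiom and $\neg$CH, but not under $2^{\aleph_0}<2^{\aleph_1}$ (see \cite[Chapter 17]{ba}).
Whether $\aleph_1$-categoricity is absolute for $\Lw$ is a well-known problem \cite{ba2}.
J. Baldwin, M. Laskowski and Shelah \cite{bls2} derive $\omega$-stability from it in ZFC, but they assume a model of power $(2^{\aleph_0})^+$.

We settle these questions for universal classes in ZFC.
A universal sentence with an uncountable model has either $2^{\aleph_1}$ models of power $\aleph_1$ or models of every infinite power (Theorem \ref{large}).
An $\aleph_1$-categorical universal class in a countable language is categorical in all uncountable cardinals if and only if its model of power $\aleph_1$ realises only countably many quantifier free types (Theorem \ref{morley}).
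Thus the phenomenon in Example \ref{ex} is the only obstruction.
For universal sentences, Kirby's statement therefore holds from $\aleph_1$ with no side assumption (Corollary \ref{vect}), and $\aleph_1$-categoricity is absolute (Theorem \ref{abs}).
We do not solve the absoluteness problem for arbitrary sentences, and we do not obtain large models from categoricity in a single cardinal above $\aleph_1$.

The weak diamond is replaced by Ramsey theory on the binary tree.
If there are few models, some model is generated by a family indexed by $2^\omega$ in which types vary continuously.
Either the types of certain configurations can be made constant, which produces indiscernibles, or they can be made to remember a level at which the configuration splits.
In the second case we arrange that no term can imitate such a type without splitting at the same level (Lemma \ref{window}).
Subtrees that split at almost disjoint sets of levels then generate non-isomorphic models.

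Section \ref{largesec} carries this out, Section \ref{catsec} transfers categoricity, and Section \ref{vectsec} draws the consequences.
We rely on the density of pseudo-minimal types from \cite{bls} and on Milliken's theorem \cite{mi}.
Building models along a perfect tree is a method of \cite{sh522} and \cite{bl}.
Weak saturation and average types are used in Section \ref{catsec} as in \cite{hk}, and the argument with a minimal type goes back to \cite{bla}.

\section{Large models}\label{largesec}

\noindent
Throughout, $L$ is a countable language and $\K$ is a universal class of $L$-structures.
Lower case letters may denote finite tuples, and $\langle A\rangle$ is the substructure generated by $A$.
A \emph{type} is a complete quantifier free type, unless we speak of a \emph{complete type} in a first order theory.
Indiscernibility also refers to quantifier free types.

A structure belongs to $\K$ if and only if its finitely generated substructures do.
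So if the finite tuples from an index set are coherently assigned types realised in $\K$, then some model in $\K$ is generated by a family with these types.
Call a structure \emph{thin} if it realises only countably many types over $\emptyset$.
If $\A\in\K$ is thin, the structures realising only types realised in $\A$ form a universal subclass of $\K$ axiomatised in $\Lw$.

\begin{fact}\label{facts}
Let $\varphi$ be a sentence of $\Lw$ in a countable language, with an uncountable model and fewer than $2^{\aleph_1}$ models of power $\aleph_1$.
\begin{enumerate}[(i)]
\item (Keisler \cite{ke}) Every model of $\varphi$ realises only countably many types of each countable fragment. In particular, it is thin.
\item (Shelah, see \cite[Chapter 6]{ba}) Some model of $\varphi$ of power $\aleph_1$ has a Scott sentence in $\Lw$. After adding countably many $\Lw$-definable relations, the models of this Scott sentence are the atomic models of a complete first order theory $T$.
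\item (Baldwin, Laskowski and Shelah \cite{bls}) Let $\mathfrak M$ be the countable atomic model of $T$, and let $\pcl(a)$ be the intersection of the elementary submodels of $\mathfrak M$ containing $a$.
Every finite tuple extends to a finite tuple $c$ for which there is a complete formula $\theta(x,c)$, with no solution in $\pcl(c)$, such that
$$e\in\pcl(db)\setminus\pcl(d)\ \Longrightarrow\ b\in\pcl(de)$$
for all finite $d\supseteq c$, all solutions $b$ of $\theta(x,c)$ and all elements $e$.
\end{enumerate}
\end{fact}

In the situation of Fact \ref{facts}, $\pcl$ over $c$ is a pregeometry on $\theta(\mathfrak M,c)$, and we speak of \emph{$\pcl$-independent} sets.
We will use the following extension property.
If $A$ and $D$ are finite and $b\notin\pcl(A)$, then some $b'\notin\pcl(AD)$ has the same complete type over $A$ as $b$.
Indeed, an elementary submodel containing $A$ but not $b$ contains a conjugate of $D$ over $A$, and we can move this conjugate to $D$ by an automorphism.

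\begin{definition}\label{perfect}
Let $\Omega$ be the set of branches of a finitely branching tree of height $\omega$ in which every node has at least two successors.
A \emph{perfect family over $c$} is a family $(a_\eta)_{\eta\in\Omega}$ of distinct elements in a model of $\K$ containing $c$ such that
\begin{itemize}
\item[$(*)$] if $\eta_1,\dots,\eta_r$ pass through distinct nodes of level $m$, then the type of $(c,a_{\eta_1},\dots,a_{\eta_r})$ depends only on these nodes.
\end{itemize}
The family is \emph{binary} if the tree is $2^{<\omega}$.
\end{definition}

\begin{lemma}\label{tree}
In the situation of Fact \ref{facts}, suppose the models of $\varphi$ belong to $\K$. Then there is a binary perfect family over $c$.
\end{lemma}

\begin{proof}
We choose finite $\pcl$-independent sets $I_m\subseteq\theta(\mathfrak M,c)$, whose elements serve as the nodes of level $m$.
Let $I_0$ be a singleton.
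To obtain $I_{m+1}$, we treat the elements $b\in I_m$ one after another.
When the turn of $b$ comes, we have a $\pcl$-independent set $I$ containing $b$.
Put $A=c\cup(I\setminus\{b\})$.
Replace $b$ by a finite set $I_b$ of at least two elements that are $\pcl$-independent over $A$ and have the same complete type over $A$ as $b$.
This is possible by the extension property, and the new set is again $\pcl$-independent.
The elements of $I_b$ are the successors of $b$.

Undoing the replacements in reverse order, we see that any choice of one successor for each $b\in I_m$ has the same complete type over $c$ as $I_m$.
So we can assign to distinct branches the $L$-type over $c$ of their nodes at any level that separates them.
This assignment is coherent and gives a perfect family.
If we always take $|I_b|=2$, the family is binary.
\end{proof}

\begin{lemma}\label{baire}
Let $(a_\eta)_{\eta\in\Omega}$ be a perfect family over $c$.
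Then either some model in $\K$ of power $\aleph_1$ realises uncountably many types over a countable set, or there is a node such that the $a_\eta$ with $\eta$ passing through it form an indiscernible set over $c$ and the remaining members of the family.
\end{lemma}

\begin{proof}
Let $\Omega_0\subseteq\Omega$ be countable and dense.
If the first alternative fails, the $a_\eta$ realise only countably many types over $c\cup\{a_\nu\mid\nu\in\Omega_0\}$.
By the Baire category theorem, one of them is realised on a set $\Omega_1$ that is dense in the set $U$ of branches through some node.

Let $\eta,\eta'\in U$, and let $\nu_1,\dots,\nu_r$ be distinct from them.
Replacing $\eta,\eta'$ by nearby points of $\Omega_1$ and the $\nu_i$ by nearby points of $\Omega_0$, we see from $(*)$ that $a_\eta$ and $a_{\eta'}$ have the same type over $c,a_{\nu_1},\dots,a_{\nu_r}$.
Indiscernibility follows by changing one entry of a tuple at a time.
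\end{proof}

We now work with binary families.
For distinct $\eta,\nu\in2^\omega$, let $\Delta(\eta,\nu)$ be the first place where they differ.
A tuple $\bar\eta=(\eta_1,\dots,\eta_r)$ of distinct branches \emph{splits at $m$} if $\Delta(\eta_i,\eta_j)=m$ for some $i\ne j$.
It splits at no more than $r-1$ levels.
It is an \emph{$r$-comb} if the numbers $\ell_i=\Delta(\eta_i,\eta_{i+1})$ are strictly increasing, and $\eta_j(\ell_i)=1$ holds exactly when $j=i$.
Every subtuple of a comb is a comb.
By the type of $\bar\eta$ we mean the type of $(c,a_{\bar\eta})=(c,a_{\eta_1},\dots,a_{\eta_r})$.

An \emph{$m$-embedding} is a map $e:2^{<\omega}\to2^{<\omega}$ that is the identity on $2^{<m}$, such that the length of $e(s)$ depends only on the length of $s$, and $e(s)\cat i\subseteq e(s\cat i)$ for all $s$ and $i$.
Such a map extends to $2^\omega$ and takes combs to combs.
The \emph{pullback} of a binary perfect family by $e$ is $(a_{e(\eta)})_{\eta\in2^\omega}$, which again satisfies $(*)$.
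An $m$-embedding amounts to a choice of strong subtrees, with a common level set, above the $2^m$ nodes of length $m$.
So Milliken's theorem for finite products of trees takes the following form.

\begin{fact}[\cite{mi}]\label{milliken}
Suppose the $m$-embeddings are coloured with finitely many colours, and for some $h$ the colour depends only on the restriction to $2^{<m+h}$.
Then there is an $m$-embedding $e$ such that $e\circ e'$ has the same colour for all $m$-embeddings $e'$.
\end{fact}

Fix $n\geq2$.
List all finite tuples of $L$-terms in variables $z,x_1,\dots,x_r$, where $z$ has the length of $c$ and $r\ge1$ is arbitrary, as $u_k(z,x_1,\dots,x_{r_k})$, $k<\omega$.
Let $u_0=(z,x_1,\dots,x_n)$.
For a tuple $\bar\eta$ of $r_k$ distinct branches, put
$$\tau_k(\bar\eta)=\tq(u_k(c,a_{\bar\eta})/\emptyset).$$

\begin{lemma}\label{window}
Suppose a binary perfect family has no pullback in which all $n$-combs have the same type.
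Then, after passing to a pullback, there are finite sets of types $D_0\subseteq D_1\subseteq\cdots$ such that:
\begin{enumerate}[(i)]
\item every type $\tau_k(\bar\eta)$ belongs to some $D_m$;
\item if $k\le m$ and $\tau_k(\bar\eta)\in D_{m+1}\setminus D_m$, then $\bar\eta$ splits at $m$;
\item if $\bar\eta$ is an $n$-comb that does not split below $m$, then $\tau_0(\bar\eta)\notin D_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{$m$-scheme} is a tuple $\sigma=(k,s_1,\dots,s_r)$, where $k\le m$, $r=r_k$, and the $s_i$ are distinct elements of $2^{m+r-1}$.
There are finitely many $m$-schemes.
The \emph{value} of $\sigma$ at an $m$-embedding $e$ is
$$\sigma(e)=\tau_k(e(\nu_1),\dots,e(\nu_r)),$$
where $\nu_i$ is any branch extending $s_i$.
By $(*)$, it does not depend on the choice of the $\nu_i$, and it depends only on the restriction of $e$ to $2^{<m+r-1}$.

If $k\le m$, every type $\tau_k(\bar\eta)$ is a value of an $m$-scheme.
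To see this, choose levels $m\le\ell_0<\dots<\ell_{r-2}$ that include all levels $\ge m$ at which $\bar\eta$ splits, and let
$$s_i=(\eta_i\raj m)\cat(\eta_i(\ell_0),\dots,\eta_i(\ell_{r-2})).$$
The $s_i$ are distinct.
The rule $s_i\raj(m+j)\mapsto\eta_i\raj\ell_j$ is well defined and extends to an $m$-embedding $e$, and $\sigma(e)=\tau_k(\bar\eta)$ by $(*)$.
We call $\sigma$ the $m$-scheme of $\bar\eta$ \emph{along} the chosen levels.

Say that an $m$-scheme is \emph{constant} if it has only one value, and \emph{wild} if it is not constant in any pullback by an $m$-embedding.
Both properties are preserved by such pullbacks.
We now modify the family in $\omega$ stages.
At stage $m$, first pull back by finitely many $m$-embeddings until every $m$-scheme is constant or wild.
Let $D_m$ consist of the earlier sets $D_j$ together with the values of the constant $m$-schemes.
Next, for each wild $m$-scheme $\sigma$, colour $e$ by $\sigma(e)$ if this lies in $D_m$, and by one extra colour otherwise.
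Since $\sigma$ is wild, the colour given by Fact \ref{milliken} is the extra one.
So after finitely many further pullbacks by $m$-embeddings, no wild $m$-scheme has a value in $D_m$.

The embeddings used at stage $m$ fix $2^{<m}$, so their compositions converge to an embedding.
We pass to the pullback by this limit.
It is a pullback by an $m$-embedding of the family obtained at stage $m$, so all that was arranged there still holds.

For (i), take $m\ge k$ above all levels at which $\bar\eta$ splits.
By $(*)$, any $m$-scheme of $\bar\eta$ is constant, so $\tau_k(\bar\eta)\in D_m$.

For (ii), suppose $\gamma=\tau_k(\bar\eta)\in D_{m+1}$ and $\bar\eta$ does not split at $m$.
We show that $\gamma\in D_m$.
Choose $r-1$ levels above $m$ that include all levels above $m$ at which $\bar\eta$ splits.
Let $\sigma$ and $\sigma'$ be the $m$-scheme and the $(m+1)$-scheme of $\bar\eta$ along these levels.
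As $\gamma\in D_{m+1}$ is a value of $\sigma'$, the scheme $\sigma'$ is constant.

Because $\bar\eta$ does not split at $m$, there is $\varepsilon:2^m\to2$ with $\varepsilon(\eta_i\raj m)=\eta_i(m)$ for all $i$.
Define an $m$-embedding $d$ by $d(s\cat w)=s\cat\varepsilon(s)\cat w$ for $s\in2^m$.
Given any $m$-embedding $e$, write $e(s\cat w)=s\cat e_s(w)$ for $s\in 2^m$, and define an $(m+1)$-embedding by $e'(s\cat i\cat w)=s\cat i\cat e_s(w)$.
Then
$$\sigma(d\circ e)=\sigma'(e')=\gamma.$$
So $\sigma$ is constant in the pullback by $d$, and is not wild.
Hence it is constant, and $\gamma\in D_m$.

For (iii), let $s$ be the common restriction to $m$ of the entries of $\bar\eta$, and let $\sigma$ be the $m$-scheme of $\bar\eta$ along its $n-1$ splitting levels, with $k=0$.
All $n$-combs whose entries extend $s$ have this same scheme.
If $\sigma$ were constant in the pullback by $e$, then all $n$-combs would have the same type in the pullback by $w\mapsto e(s\cat w)$, contrary to our assumption.
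So $\sigma$ is wild, and $\tau_0(\bar\eta)\notin D_m$.
\end{proof}

\begin{theorem}\label{dich}
Suppose there is a binary perfect family over $c$, and $\langle c\rangle$ does not embed into arbitrarily large models of $\K$.
Then for every uncountable $\kappa\le2^{\aleph_0}$, there are $2^{\aleph_0}$ models in $\K$ of power $\kappa$, none of which embeds into another.
\end{theorem}

\begin{proof}
Suppose first that for each $n$, every pullback has a further pullback in which all $n$-combs have the same type.
Taking successive pullbacks, we get types $q_n$, $n<\omega$.
Since subtuples of combs are combs, the $q_n$ are the types of an order indiscernible sequence over $c$.
Stretching this sequence gives arbitrarily large models containing $c$, a contradiction.
So for some $n$, some pullback satisfies the hypothesis of Lemma \ref{window}, and we may assume that our family satisfies its conclusion.

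For each infinite $E\subseteq\omega$, choose distinct numbers $m_s\in E$, $s\in2^{<\omega}$, with $m_s<m_t$ whenever $s\subsetneq t$.
For $\xi\in2^\omega$, let $y_\xi$ be the characteristic function of $\{m_{\xi\raj j}\mid\xi(j)=1\}$, and put $Y_E=\{y_\xi\mid\xi\in2^\omega\}$.
If $s$ is the longest common initial segment of $\xi$ and $\xi'$, then $\Delta(y_\xi,y_{\xi'})=m_s$.
Thus tuples from $Y_E$ split only at levels in $E$.

Moreover, for every $m$, each uncountable $Y\subseteq Y_E$ contains an $n$-comb that does not split below $m$.
Indeed, we can choose nodes $s_1,\dots,s_{n-1}$ with $m_{s_1}\ge m$ and $s_i\cat0\subseteq s_{i+1}$, such that both successors of each $s_i$ have uncountably many extensions $\xi$ with $y_\xi\in Y$.
Take such extensions $\xi_i$ of $s_i\cat1$ for $i<n$, and $\xi_n$ of $s_{n-1}\cat0$.
Then $(y_{\xi_1},\dots,y_{\xi_n})$ is as required.

Let $\A_E$ be generated by $c$ and the $a_\eta$, where $\eta$ ranges over a subset of $Y_E$ of power $\kappa$.
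It suffices to show that there is no embedding $f:\A_E\to\A_F$ when $E\cap F$ is finite.
Suppose there is one.
As $L$ is countable, there are a term $t$ and an uncountable $Y\subseteq Y_E$ such that for every $\eta\in Y$, the element $f(a_\eta)$ is the value of $t$ at $c$ and some generators of $\A_F$.
So there is a finite set $K\subseteq\omega$ with the following property.
For each $n$-tuple $\bar\eta$ from $Y$, there are $k\in K$ and a tuple $\bar\nu$ of distinct elements of $Y_F$ with
$$f(c,a_{\bar\eta})=u_k(c,a_{\bar\nu}).$$
Here $k$ depends only on which of the generators involved coincide.

Choose $m$ above $K\cup(E\cap F)$, and an $n$-comb $\bar\eta$ in $Y$ that does not split below $m$.
With $k$ and $\bar\nu$ as above, $\tau_0(\bar\eta)=\tau_k(\bar\nu)$.
By (i) and (iii) of Lemma \ref{window}, this type lies in $D_{j+1}\setminus D_j$ for some $j\ge m$.
By (ii), both $\bar\eta$ and $\bar\nu$ split at $j$.
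Hence $j\in E\cap F$, a contradiction.
\end{proof}

\begin{theorem}\label{large}
Let $\K$ be a universal class in a countable language with fewer than $2^{\aleph_1}$ models of power $\aleph_1$, and let $\A\in\K$ be uncountable.
Suppose that $\K$ is axiomatised in $\Lw$, or just that $\A$ is thin.
Then every finitely generated substructure of $\A$ embeds into arbitrarily large models of $\K$.
\end{theorem}

\begin{proof}
By Fact \ref{facts}(i), $\A$ is thin in either case.
Passing to a subclass, we may assume that $\K$ is axiomatised by a sentence $\psi$ of $\Lw$.
Let $a\in\A$, and let $\varphi$ say that $\psi$ holds and that the type of $a$ is realised.
By Fact \ref{facts} and Lemma \ref{tree}, there is a binary perfect family over a tuple $c$ that contains a realisation of the type of $a$.

Suppose $\langle c\rangle$ does not embed into arbitrarily large models.
By Theorem \ref{dich}, $\K$ has at least $2^{\aleph_0}$ models of power $\aleph_1$, and hence $2^{\aleph_0}<2^{\aleph_1}$.
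There is no infinite indiscernible set over $c$, so by Lemma \ref{baire}, some model of power $\aleph_1$ realises uncountably many types over a countable set.
Name the elements of this set by constants.
By Fact \ref{facts}(i), $\psi$ has $2^{\aleph_1}$ models of power $\aleph_1$ in the expanded language.
An $L$-structure of power $\aleph_1$ has at most $2^{\aleph_0}$ such expansions, so $\K$ itself has $2^{\aleph_1}$ models of power $\aleph_1$, a contradiction.
\end{proof}

\section{Categoricity}\label{catsec}

\noindent
Until Theorem \ref{morley}, we assume that $\K$ is categorical in $\aleph_1$ and has arbitrarily large models.
Let $\M$ be its model of power $\aleph_1$.
By the Ehrenfeucht--Mostowski construction (see \cite[Section 2]{hk}), $\M$ is generated by an order indiscernible sequence of order type $\omega_1$.
Therefore $\M$ realises only countably many types over each countable set.
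We refer to this as \emph{stability}.

\begin{lemma}\label{weaksat}
Let $\A\subseteq\N$ be uncountable models in $\K$, and let $A\subseteq\A$ be countable.
Every type over $A$ realised in $\N$ is realised in $\A$.
\end{lemma}

\begin{proof}
We may assume $|\A|=\aleph_1$, so it suffices to construct one model of power $\aleph_1$ with this property.
Given a model of power $\aleph_1$ and a countable subset $A$, there is an extension of the same power such that no further extension realises a new type over $A$.
Otherwise a chain of length $\omega_1$ would contradict stability.
Apply this $\omega_1$ times, to an increasing sequence of countable sets that exhausts the union of the resulting chain.
That union is as required.
\end{proof}

Since $\M$ is thin, Fact \ref{facts} applies to the class of structures realising only the types realised in $\M$.
By categoricity, $\M$ is the model in Fact \ref{facts}(ii), so we can regard it as an atomic model of $T$.
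Whether $b\in\pcl(a)$ depends only on the complete type of $ab$, and thus $\pcl$ makes sense in $\M$.

\begin{lemma}\label{theta}
The tuple $c$ and the formula $\theta$ in Fact \ref{facts}(iii) can be chosen so that, for each $k$, all $\pcl$-independent $k$-tuples of solutions of $\theta(x,c)$ have the same type over $c$.
Moreover, if $c'\in\M$ has the complete type of $c$, then every countable $\pcl$-independent subset of $\theta(\M,c')$ extends to an uncountable one.
\end{lemma}

\begin{proof}
Consider a step in the proof of Lemma \ref{tree}.
If the first statement holds for $A$ and the complete formula of $b$ over $A$, we take these as $c$ and $\theta$.
So suppose that at every step there are two tuples of conjugates of $b$ over $A$, each $\pcl$-independent over $A$, with the same length but different types over $A$.
Applying the extension property to the entries of the second tuple in turn, we may assume that the two tuples are jointly $\pcl$-independent over $A$.
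Let $I_b$ be their union.
In the resulting perfect family, no node satisfies the second alternative of Lemma \ref{baire}.
So the first alternative holds, which contradicts stability.

For the last statement, note that $\mathfrak M$ has an elementary submodel that contains $c$ but not all solutions of $\theta(x,c)$.
This submodel is isomorphic to $\mathfrak M$ over $c$.
Hence every countable atomic model containing a copy $c'$ of $c$ has a countable atomic elementary extension with a new solution of $\theta(x,c')$.
Iterating, we get an atomic model of power $\aleph_1$ in which all the sets defined by the formulas $\theta(x,c')$ are uncountable.
By categoricity, this model is $\M$.
The $\pcl$ of a countable set lies in a countable elementary submodel, so these sets have uncountable dimension.
\end{proof}

Fix $c$ and $\theta$ as in Lemma \ref{theta}.
A \emph{frame} in $\N\in\K$ is a pair $(d,X)$, where $X\subseteq\N$ has power $\aleph_1$, and $d$ together with any $k$ distinct elements of $X$ has the type of $c$ together with a $\pcl$-independent $k$-tuple from $\theta(\M,c)$.
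In particular, $X$ is an indiscernible set over $d$, and $\langle d,X\rangle\cong\M$.
So every uncountable model contains a frame.

\begin{lemma}\label{average}
Let $(d,X)$ be a frame in $\N$.
\begin{enumerate}[(i)]
\item For each finite tuple $b\in\N$, there is a finite $X_b\subseteq X$ such that $X\setminus X_b$ is indiscernible over $db$.
\item Let $A\subseteq\N$ be countable and contain $d$, and put $X_A=\bigcup_{a\in A}X_a$, where $a$ ranges over finite tuples.
For each element $b\in\N$, there are a term $t$ and a tuple $a\in A$ such that $t(a,z)$ realises $\tq(b/A)$ for all tuples $z$ of distinct elements of $X\setminus X_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, it already fails with $X$ replaced by some countable $X_0\subseteq X$.
By Lemma \ref{weaksat}, $\tq(b/dX_0)$ is realised in $\langle d,X\rangle$.
But a tuple in this model involves only finitely many elements of $X$, and the others are indiscernible over it and $d$.

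For (ii), apply Lemma \ref{weaksat} to the uncountable model $\langle A,X\setminus X_A\rangle$, and note that $X\setminus X_A$ is indiscernible over $A$.
\end{proof}

\begin{lemma}\label{homog}
Let $(d,X)$ and $(d',X')$ be frames in $\N$ and $\N'$.
Let $A\subseteq\N$ be countable and contain $d$ and an infinite $S\subseteq X$.
Suppose $f:A\to\N'$ preserves types, $f(d)=d'$ and $f(S)\subseteq X'$.
Then $f$ extends, preserving types, to any further element of $\N$.
If both models have power $\aleph_1$, then $f$ extends to an isomorphism.
\end{lemma}

\begin{proof}
Given $b\in\N$, take $t$, $a$ and $z$ as in Lemma \ref{average}(ii), and let $z'$ be a tuple of distinct elements of $X'\setminus X'_{f(A)}$ of the same length.
For any tuple $e\in A$, choose a tuple $s$ of distinct elements of $S$ that avoids $X_e$, and whose image avoids $X'_{f(e)}$.
Then $ez$, $es$, $f(e)f(s)$ and $f(e)z'$ all have the same type.
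So we can map $b$ to $t(f(a),z')$.
The hypotheses also hold for $f^{-1}$, and the last statement follows by going back and forth.
\end{proof}

Write $\M=\langle d,X\rangle$ for a frame $(d,X)$, and fix a countably infinite $S\subseteq X$.
By a \emph{base} we mean a countable substructure of $\M$ containing $d$ and $S$.
A type of an element over a base $\B$ is \emph{large} if it is realised in $\M\setminus\B$.

Let $p$ be a large type over $\B$, realised by the elements $t(a,z)$ as in Lemma \ref{average}(ii).
Disjoint tuples $z$ give distinct elements.
Otherwise, by indiscernibility over $a$, we would have $t(a,z)=t(a,s)\in\B$ for a suitable tuple $s$ from $S$.
Thus $p$ has uncountably many realisations, and it has a large extension to every larger base.

\begin{lemma}\label{minimal}
There are a countable $S_1$ with $S\subseteq S_1\subseteq X$ and a large type $p$ over $\B=\langle d,S_1\rangle$ that has only one large extension to each larger base.
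\end{lemma}

\begin{proof}
It is enough to find such a type over any base, since we can then enlarge the base.
Suppose there is none.
We can choose bases $\B_s$ and large types $p_s$ over them, $s\in2^{<\omega}$, increasing along branches, with $\B_{s\cat0}=\B_{s\cat1}$ and $p_{s\cat0}\ne p_{s\cat1}$.

Fix $\eta\in2^\omega$, and let $b_j\in\M$ realise $p_{\eta\raj j}$.
By Lemma \ref{homog}, there is an increasing sequence of maps $g_j:\B_{\eta\raj j}\to\M$, starting with the identity, such that each $g_j\cup\{(b_j,b_0)\}$ preserves types.
Indeed, $b_{j+1}$ and $b_j$ have the same type over $\B_{\eta\raj j}$, so $g_j\cup\{(b_{j+1},b_0)\}$ preserves types and extends to $\B_{\eta\raj(j+1)}$.
Extending the inverse of $\bigcup_jg_j$ to $b_0$, we find a realisation of $\bigcup_jp_{\eta\raj j}$ in $\M$.
So $\M$ realises $2^{\aleph_0}$ types over the countable set $\bigcup_s\B_s$, which contradicts stability.
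\end{proof}

Fix $S_1$, $\B$ and $p$ as in Lemma \ref{minimal}.
In any model containing $\B$, call a sequence $(y_i)$ of realisations of $p$ \emph{free} if $y_i\notin\langle\B,y_j\rangle_{j<i}$ for every $i$.

\begin{lemma}\label{generated}
For each $k$, all free $k$-tuples in $\M$ have the same type $p_k$ over $\B$, and $p_k$ is invariant under permutations of the variables.
Moreover, $\M=\langle\B,p(\M)\rangle$.
\end{lemma}

\begin{proof}
Let $(y_1,\dots,y_k)$ and $(y'_1,\dots,y'_k)$ be free.
By induction, there is an isomorphism $\langle\B,y_i\rangle_{i<k}\to\langle\B,y'_i\rangle_{i<k}$ over $\B$ taking $y_i$ to $y_i'$.
By Lemma \ref{homog}, it takes the type of $y_k$ to a large extension of $p$.
By Lemma \ref{minimal}, this extension is the type of $y'_k$.

For symmetry, let $p$ be realised by the elements $t(a,z)$ as above, and choose pairwise disjoint tuples $z_1,\dots,z_k$ from $X\setminus X_\B$.
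The type of $(t(a,z_1),\dots,t(a,z_k))$ over $\B$ is invariant under permutations.
This tuple is free: if $t(a,z_i)$ were in $\langle\B,z_j\rangle_{j<i}$, then replacing $z_i$ by a new disjoint tuple would not change it.

Finally, $\M'=\langle\B,p(\M)\rangle$ is uncountable.
By Lemma \ref{weaksat}, every type over a countable subset of $\M'$ that is realised in $\M$ is realised in $\M'$.
Together with Lemma \ref{homog}, this lets us construct an isomorphism $\M\to\M'$ over $\B$ by going back and forth.
As $\M'$ is generated by $\B$ and its realisations of $p$, so is $\M$.
\end{proof}

Add constants for $d$ and the elements of $S_1$.
Let $\chi$ be the sentence of $\Lw$ saying that
\begin{itemize}
\item the constants have the same type as in $\M$, so that they generate a copy of $\B$;
\item every free $k$-tuple realises $p_k$;
\item the model is generated by $\B$ and the realisations of $p$.
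\end{itemize}
A model of $\chi$ is generated over $\B$ by any maximal free sequence, and the $p_k$ determine the type of that sequence regardless of its ordering.
Hence any two models of $\chi$ of the same uncountable power are isomorphic.

\begin{lemma}\label{chi}
Let $(d',X')$ be a frame in $\N\in\K$.
If the constants are interpreted by $d'$ and distinct elements of $X'$, then $\N\models\chi$.
\end{lemma}

\begin{proof}
By Lemma \ref{homog}, every substructure of $\N$ of power $\aleph_1$ containing $d'$ and $X'$ is isomorphic to $\M$ by a map preserving the constants.
So it satisfies $\chi$, by Lemma \ref{generated}.
Every finite subset of $\N$ lies in such a substructure, and thus $\N\models\chi$.
\end{proof}

\begin{theorem}\label{morley}
Let $\K$ be a universal class in a countable language that is categorical in $\aleph_1$.
The following are equivalent:
\begin{enumerate}[(i)]
\item the model of power $\aleph_1$ realises only countably many quantifier free types over $\emptyset$;
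\item $\K$ has arbitrarily large models;
\item $\K$ is categorical in every uncountable cardinal.
\end{enumerate}
If $\K$ is axiomatised by a sentence of $\Lw$, then all three hold.
\end{theorem}

\begin{proof}
Theorem \ref{large} gives (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (i) was noted at the beginning of this section.
Under (ii), there are models of every uncountable power, and each of them expands to a model of $\chi$ by Lemma \ref{chi}.
This gives (iii), which clearly implies (ii).
The last statement follows from Fact \ref{facts}(i).
\end{proof}

\section{Vector spaces and absoluteness}\label{vectsec}

\noindent
We can now apply the structure theory of Hyttinen and Kangas without assuming anything about large models.

\begin{corollary}\label{vect}
Let $\K$ be a universal class axiomatised in $\Lw$ and categorical in $\aleph_1$.
Then every uncountable model embeds into every larger one.
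The models of power greater than $\aleph_1$ are essentially vector spaces or trivial in the sense of \cite[Section 3]{hk}: over a submodel of power $\aleph_1$, the realisations of a minimal type carry the pregeometry of a vector space or a trivial one, and every element is interdefinable with a finite tuple of them.
\end{corollary}

\begin{proof}
By Theorem \ref{morley}, $\K$ is categorical in all uncountable cardinals.
As it is closed under substructures, the first statement follows.
So the hypotheses of \cite{hk} hold with $\lambda=\aleph_0$ and $\kappa=\aleph_2$, and the class $\K^*$ defined there consists of all uncountable models.
The second statement is then the main result of \cite[Section 3]{hk}.
\end{proof}

By a \emph{universal sentence} we mean a countable conjunction of sentences $\forall x\,\psi(x)$, where $\psi$ is a quantifier free formula of $\Lw$.
Such a sentence defines a universal class in every model of set theory that contains it.

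\begin{theorem}\label{abs}
A universal sentence is categorical in $\aleph_1$ in $V$ if and only if it is categorical in $\aleph_1$ in any given forcing extension of $V$.
\end{theorem}

\begin{proof}
Let $\varphi$ be the sentence.
Consider the statement that there are types $p_k$, invariant under permutations, a sentence $\chi$ built from them as in Section \ref{catsec} using constants $d$ and $s_j$, $j<\omega$, and formulas $\psi_j(z,x_0,\dots,x_{j-1})$ of $\Lw$, such that:
\begin{enumerate}[(a)]
\item $\varphi$ has an uncountable model;
\item in every uncountable model of $\varphi$, the formula $\psi_0$ has a solution, and every solution of $\psi_j$ extends to a solution of $\psi_{j+1}$;
\item every uncountable model of $\varphi\wedge\bigwedge_j\psi_j(d,s_0,\dots,s_{j-1})$ satisfies $\chi$.
\end{enumerate}
If this holds, every uncountable model of $\varphi$ expands to a model of $\chi$, so $\varphi$ is categorical in $\aleph_1$.

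Conversely, suppose $\varphi$ is categorical in $\aleph_1$.
By Theorem \ref{morley}, Section \ref{catsec} applies.
Let $\psi_j$ say that $z$ has the complete type of $c$ and that $x_0,\dots,x_{j-1}$ are $\pcl$-independent solutions of $\theta(x,z)$.
This is expressible in $\Lw$.
By the L\"owenheim--Skolem theorem, it suffices to check (b) and (c) for $\M$.
There, Lemma \ref{theta} gives (b).
It also shows that the $s_j$ in (c) extend to a frame $(d,X')$, so (c) follows from Lemma \ref{chi}.

Each of (a), (b) and (c) says that a certain sentence of $\Lw$ has, or does not have, an uncountable model.
By Keisler's completeness theorem \cite{ke}, having an uncountable model is a $\Sigma^1_1$ property of a code for the sentence.
Thus $\aleph_1$-categoricity of $\varphi$ is equivalent, provably in ZFC, to a $\Sigma^1_2$ statement about a code for $\varphi$.
Shoenfield's absoluteness theorem completes the proof.
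\end{proof}

We close with a remark on higher cardinals.
Theorem \ref{dich} does not depend on a bound on the number of models in $\aleph_1$, and it applies in every uncountable cardinal up to the continuum.
So a universal class with a binary perfect family that is categorical in any such cardinal has arbitrarily large models.
The cardinal $\aleph_1$ is special in our argument only because Fact \ref{facts} supplies the family.
We do not know whether a universal sentence can be categorical in $\aleph_2$ and have no larger model.
By Theorem \ref{large}, such a sentence would have $2^{\aleph_1}$ models of power $\aleph_1$.

\end{document}
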